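# THIN ANNULI AND THE FIRST ROBIN EIGENVALUE AT STRONG COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lowest eigenvalue of the Laplace operator with an attractive Robin condition on planar sets of prescribed area. The disk is known to lose its optimality when the boundary parameter is large, and Antunes, Freitas and Krejčiřík conjectured that an annulus then takes over. We prove this for all sufficiently large values of the parameter, with no restriction on the topology or the shape of the competitors. Every maximizer is a thin concentric annulus, and we determine its size to leading order. The proof uses the first order effect of curvature, in a form which holds for arbitrary boundaries.

## 1. Introduction

In [3], Bouchitté, Mascarenhas and Trabucho studied the Robin Laplacian in a thin tube by perturbing the cross section problem with the Jacobian $1-\xi\cdot y$, where $\xi$ is the scaled curvature. They found that an unbalanced ground state makes the transverse eigenvalue depend on the curvature at first order. The low modes then localize where this term is smallest.

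Here we meet a similar effect in a question in which the shape is the unknown. Let $\lambda(\Omega,\beta)$ be the lowest eigenvalue of

$$\begin{cases}-\Delta u=\lambda u&\text{in }\Omega,\\ \partial_nu=\beta u&\text{on }\partial\Omega,\end{cases}\tag{1.1}$$

where $\Omega\subset\mathbb R^2$ and $\beta>0$. We wish to maximize it when the area $|\Omega|$ is prescribed.

Bareket [2] conjectured that the disk is optimal. Freitas and Krejčiřík [6] proved this for small $\beta$, and showed that annuli do better for large $\beta$. On numerical evidence, Antunes, Freitas and Krejčiřík [1] then conjectured that the maximizer is the disk up to a critical coupling and an annulus beyond it. Existence of maximizers in a relaxed class is studied in [4]. Recent results concern convex sets at weak coupling [7], the perimeter constraint [14], and the sharp planar threshold for the optimality of the disk [15]. To our knowledge, no maximizer has been identified at strong coupling.

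We prove the annulus conjecture whenever $\beta^2|\Omega|$ exceeds an absolute constant: *the maximum over all bounded open sets of class $C^2$ is attained, and only by concentric annuli* (Theorem 4.1). We do not compute the constant, so the conjecture remains open on a bounded interval of values of $\beta^2|\Omega|$.

The resemblance to [3] is as follows. Cut a thin annulus along the circle where its ground state is minimal. This gives two collars, each with an unbalanced transverse mode. In the outer one the eigenvalue is close to $-\beta^2-\beta\kappa$, where $\kappa$ is the curvature (see also [5]). Localization thus forbids large curvature, and it makes variable curvature wasteful in area. Since the competitors depend on $\beta$ and may be very irregular, asymptotics for a fixed curve do not apply. We use instead an exact version of the radial equation (2.3), namely (3.4), on curves adapted to the solution.

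The filled domain, an obstacle problem on it and level sets of the gradient also appear in [15], to which these devices should be credited. Splitting a ring into two parts goes back to Hersch [9], and our treatment of the holes uses the parallel curves of Payne and Weinberger [12]. The difficulty specific to strong coupling is a layer in which the isoperimetric inequality acts in the wrong direction. There we use an estimate in the spirit of the Pestov–Ionin inequality [11].

In Section 2 we describe the radial solutions and separate the outer boundary from the holes. In Section 3 we compare the outer collar with a round one. The main result is stated and proved in Section 4.

## 2. Definitions and preliminary results

**2.1. Geometry of the domain.** A *domain* is a bounded connected open set of class $C^2$. The outer boundary curve of a domain $\Omega$ bounds a simply connected domain $O$. The other boundary curves, of lengths $L_j$, bound the holes $H_j$. We put $h:=\sum_j|H_j|=|O|-|\Omega|$.

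Since $\lambda(\Omega,\beta)=\beta^2\lambda(\beta\Omega,1)$, we take $\beta=1$ and write $\lambda(\Omega)$. We parametrize the energy by a large number $R$, setting

$$k^2:=1+\frac1R,\qquad \tau=\tau(s):=k^2-s^2 .$$

The inequality $\lambda(\Omega)\ge-k^2$ means that

$$Q_\Omega(u):=\int_\Omega\big(|\nabla u|^2+k^2u^2\big)-\int_{\partial\Omega}u^2\ \ge0\qquad\text{for all }u\in H^1(\Omega).\tag{2.1}$$

Throughout, $R$ exceeds an absolute constant and $C$ denotes absolute constants. The symbol $o(1)$ refers to $R\to\infty$, uniformly in all other data. We often use

$$\int_0^1\frac{ds}{\delta+1-s^2}=\frac12\log\frac1\delta+O(1)\quad(0<\delta\le1),\qquad t_0:=\int_0^1\frac{ds}{\tau}=\frac12\log R+O(1).\tag{2.2}$$

**2.2. Radial problem in the cross section.** For $a>0$, let $u_a$ solve $(ru')'=k^2ru$ on $(0,\infty)$ with $u_a(a)=1$ and $u_a'(a)=0$. It decreases on $(0,a)$ and increases on $(a,\infty)$. The function $s=u_a'/u_a$ satisfies

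$$\frac{ds}{dr}=\tau(s)-\frac sr.\tag{2.3}$$

The last term is the first order effect of the curvature $1/r$.

For $r\ge a$ the right hand side of (2.3) stays positive, because at a first zero its derivative would be $s/r^2>0$. Hence $s$ increases to $k$ and takes the value $1$ exactly once. The inverse function $r=\varrho(s)$ solves

$$\varrho'=\frac1{\bar q},\qquad\bar q:=\tau-\frac s\varrho>0,\qquad\varrho(0)=a.\tag{2.4}$$

This solution also exists and is positive on $[-1,0]$, since $(\log\varrho)'\le1/|s|$ there. We set

$$r_\pm(a):=\varrho(\pm1),\qquad \mathcal C_a:=\{r_-(a)<|x|<r_+(a)\},\qquad m(k):=\inf_{a>0}|\mathcal C_a|.$$

The radii depend continuously on $(a,k)$, and $\bar q(1)>0$ gives $r_+>R$. The positive function $u_a(|x|)$ solves (1.1) on $\mathcal C_a$ with eigenvalue $-k^2$. Therefore $\lambda(\mathcal C_a)=-k^2$.

The area $\alpha$ of the inner collar, as a function of the area of the hole, is defined by

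$$\alpha\big(\pi r_-(a)^2\big):=\pi\big(a^2-r_-(a)^2\big),\qquad\alpha(0):=0.$$

**Lemma 2.1.** *i) The map $r_-$ is an increasing bijection of $(0,\infty)$, the ratio $r_-(a)/a$ increases, and $a-r_-(a)\le t_0$. The function $\alpha(h)$ is strictly increasing and $\alpha(h)/h$ is strictly decreasing. Moreover,*

$$\alpha(h)\ge\sqrt{\pi h}\,(\log R-C)\qquad\text{for }h\ge R^2.\tag{2.5}$$

*ii) The infimum $m(k)$ is attained, is continuous in $k$, and satisfies $m(k)=(2+o(1))\pi R\log R$. The minimizing annuli have $r_\pm=(1+o(1))R$.*

*Proof.* Solutions of (2.4) do not cross, so $\varrho(-s)$ increases strictly with $a$. Furthermore,

$$a-r_-=\int_0^1\frac{ds}{\tau+s/\varrho(-s)},\qquad\log\frac a{r_-}=\int_0^1\frac{ds}{\tau\varrho(-s)+s}.$$

The first integral is at most $t_0$ and increases strictly with $a$. The second decreases strictly. This gives the monotonicity statements, and $r_-$ is onto because $a-t_0\le r_-<a$. If $\pi r_-^2\ge R^2$, then $\varrho\ge R/2$, so $a-r_-\ge\frac12\log R-C$ by (2.2). This proves (2.5).

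For $a=R+R/\log R$ and $s\in[0,1]$ we have $\bar q\ge1-s^2+1/(2R\log R)$. By (2.2), $r_+-r_-\le(1+o(1))\log R$, whence $m(k)\le(2+o(1))\pi R\log R$.

Conversely, let $|\mathcal C_a|\le3\pi R\log R$. Since $r_+>R$, we have $a\ge R-C\log R$. From $r_+-a\ge t_0$ and (2.5) we get $|\mathcal C_a|\ge(2-o(1))\pi a\log R$. So the infimum may be taken over $a\in[R/2,2R]$, and ii) follows. □

**2.3. Variational formulation on the filled domain.** The next proposition separates the contribution of $\partial O$ from that of the holes.

**Proposition 2.2.** *Let $\Omega$ be a domain with $\lambda(\Omega)\ge-k^2$ and $|\Omega|\le m(k)$. Then $|O|\le R^3$, and there exist $\varepsilon\in[0,4R^{-17}]$ and a nonnegative $v\in W^{2,4}(O)$ such that*

$$\Delta v=\big(k^2+\varepsilon-|\nabla v|^2\big)\mathbf 1_{\{v>0\}}\ \text{ in }O,\qquad\partial_nv=1\ \text{ on }\partial O,\qquad\int_Oe^{2v}\le R^{20}+1.\tag{2.6}$$

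*With $A:=|\{v>0\}|$, one has*

$$|\Omega|\ge A+\alpha(h)+\tfrac14\varepsilon R^{20}.\tag{2.7}$$

*If $\varepsilon=0$, $h>0$ and equality holds in (2.7), then $\Omega$ is a translate of some $\mathcal C_b$.*

*Proof.* **Step 1.** *(The outer function.)* Taking $u=1$ in (2.1) bounds the perimeter of $\Omega$ by $CR\log R$. Hence $|O|\le R^3$. Also $Q_O\ge Q_\Omega\ge0$ on $H^1(O)$.

Let $\mathcal I(w):=\int_O\max(w^2,1)$. We minimize over $H^1(O)$ the functional

$$\int_O|\nabla w|^2-\int_{\partial O}w^2+k^2\mathcal I(w)+\tfrac12\big(\mathcal I(w)-R^{20}\big)_+^2 .$$

The last term serves to keep $w$ from being exponentially large. By the trace inequality and the compactness of the trace, a minimizer $w$ exists. Replacing it by $\max(|w|,1)$, we may assume $w\ge1$.

Put $\varepsilon:=(\mathcal I(w)-R^{20})_+$. One-sided variations in the directions $\pm\varphi$ give

$$\Big|\int_O\nabla w\cdot\nabla\varphi-\int_{\partial O}w\varphi+(k^2+\varepsilon)\int_{\{w>1\}}w\varphi\Big|\le(k^2+\varepsilon)\int_{\{w=1\}}|\varphi|.$$

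Thus $|\Delta w|\le(k^2+\varepsilon)w$ and $\partial_nw=w$ in the weak sense. Applying 5.2 c), first with exponent $2$ and then with exponent $4$, we get $w\in W^{2,4}(O)\subset C^1(\overline O)$. Since $\Delta w=0$ a.e. on $\{w=1\}$, it follows that $\Delta w=(k^2+\varepsilon)w\mathbf 1_{\{w>1\}}$. So $v:=\log w$ solves the equations in (2.6).

Green's formula yields

$$0\le Q_O(w)=k^2\big(|O|-A\big)-\varepsilon\int_{\{w>1\}}w^2.\tag{2.8}$$

If $\varepsilon>0$, the last integral is at least $R^{20}/2$. Therefore $\varepsilon\le4R^{-17}$ and $\mathcal I(w)\le R^{20}+1$.

**Step 2.** *(The holes.)* For $u\ge1$, set $g(u):=|\nabla u|^2+k^2(u^2-1)\ge0$. Define $b_j$ by $2\pi r_-(b_j)=L_j$, and let

$$w_j:=u_{b_j}\Big(\min\big\{r_-(b_j)+\operatorname{dist}(\cdot,H_j),\,b_j\big\}\Big).$$

Outside $\overline H_j$, the density $g(w_j)$ is a nonincreasing function of the distance to $H_j$. By 5.2 b) and the layer cake formula, its integral is at most its value for a round hole of perimeter $L_j$. Computing that value by Green's formula, we obtain

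$$\int_{\mathbb R^2\setminus H_j}g(w_j)-\int_{\partial H_j}w_j^2\le-k^2\alpha\big(L_j^2/4\pi\big).\tag{2.9}$$

Let $u$ be the maximum of $w$ and all the $w_j$. Then $g(u)\le g(w)+\sum_jg(w_j)$ a.e. in $\Omega$. Using (2.1), (2.8) and (2.9), we find

$$-k^2|\Omega|\le Q_\Omega(u)-k^2|\Omega|\le-k^2A-\tfrac12\varepsilon R^{20}-k^2\sum_j\alpha\big(L_j^2/4\pi\big).$$

By the isoperimetric inequality and Lemma 2.1,

$$\sum_j\alpha(L_j^2/4\pi)\ge\sum_j\alpha(|H_j|)\ge\alpha(h).$$

This proves (2.7).

**Step 3.** *(Equality.)* Suppose that $\varepsilon=0$, $h>0$ and equality holds. The last chain shows that there is only one hole, and that it is a disk. Take its center as the origin and call its radius $r_-(b)$.

Equality also forces $Q_\Omega(u)=0$ and $\int_{H_1}g(w)=0$. The first fact shows that $u$ solves (1.1), so it is analytic in $\Omega$. The second gives $w=1$ on $\overline H_1$, so $u=u_b(|x|)$ near $\partial H_1$. Hence $u=u_b(|x|)$ in all of $\Omega$.

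At the points of $\partial O$ nearest to and farthest from the origin, the Robin condition reads $u_b'/u_b=1$. Both distances therefore equal $r_+(b)$, and $\Omega=\mathcal C_b$. □

## 3. The outer collar and localization

In this section $O$ is a simply connected domain of perimeter $P$, and $v\in W^{2,4}(O)$ is a nonnegative solution of

$$\Delta v=\big(k^2-|\nabla v|^2\big)\mathbf 1_{\{v>0\}}\ \text{ in }O,\qquad\partial_nv=1\ \text{ on }\partial O.\tag{3.1}$$

We assume that

$$A:=|\{v>0\}|\le\tfrac94\pi R\log R,\qquad\int_Oe^{2v}\le R^{21}.\tag{3.2}$$

Define $a\ge0$ by $\pi a^2=|\{v=0\}|$, and set $\omega:=R^{1/10}$ and $M:=16\log R$.

**Proposition 3.1.** *Under these assumptions $a\ge(1-o(1))R$, and the following hold.*

*i) If $a<R+R/\omega$, then $A\ge\big(\frac{11}{10}-o(1)\big)\pi R\log R$.*

*ii) If $a\ge R+R/\omega$, then $|O|\ge\pi r_+(a)^2$.*

The proof uses the level curves of $p:=|\nabla v|$. This function is continuous on $\overline O$, and $p\ge1$ on $\partial O$. The boundary condition gives $v>0$ on $\partial O$, so $p=0$ on $\{v=0\}$. On the open set $\{v>0\}$ the function $v$ is smooth.

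The set $\{v>0,\ p=0\}$ is null, since $\Delta v\neq0$ there. The critical set of $p$ in $\{0<p<1\}$ is null as well. Indeed, $\Delta p^2=0$ a.e. on that set, and the identity $\frac12\Delta p^2=|\nabla^2v|^2-\nabla v\cdot\nabla p^2$ would give $\nabla^2v=0$, contrary to (3.1). Consequently $S(s):=|\{p<s\}|$, with $S(0):=\pi a^2$, is absolutely continuous on $[0,1]$.

For almost every $s\in(0,1)$, the set $\Gamma_s:=\{p=s\}$ is a finite union of smooth closed curves. Let $n$ be the outer normal of $\{p<s\}$ along $\Gamma_s$. We orient $\Gamma_s$ by $n^\perp$, where $\perp$ is the counterclockwise rotation by $\pi/2$. A dot denotes differentiation in arc length, and integrals without a domain are taken over $\Gamma_s$. We write

$$\nabla v=se,\qquad e=(\cos\theta,\sin\theta),\qquad\nabla p=qn,\qquad\cos\psi=e\cdot n,$$

$$L:=\int1,\qquad\ell:=\int\cos\psi,\qquad K:=\int q .$$

The coarea formula and the divergence theorem give

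$$S'=\int\frac1q,\qquad s\,\ell(s)=\int_0^s\tau\,dS,\qquad P=\ell(1)+\int_{\{p\ge1\}}(k^2-p^2).\tag{3.3}$$

The middle formula defines $\ell$ continuously on $(0,1]$.

Every symmetric matrix $H$ satisfies $(\operatorname{tr}H)\,e\cdot n=He\cdot n+Hn^\perp\cdot e^\perp$. For $H=\nabla^2v$ we have $He=qn$ and $Hn^\perp=s\dot\theta e^\perp$. Hence

$$q=\tau\cos\psi-s\dot\theta.\tag{3.4}$$

This is the cross section equation (2.3), with $\dot\theta$ in place of the curvature. Since $q>0$, it forbids $\dot\theta$ to reach $\tau/s$.

The field $\nabla v$ points outwards on $\partial O$ and does not vanish on $\{p\ge s\}$. Therefore $\int\dot\theta=2\pi$. Together with the Cauchy–Schwarz and isoperimetric inequalities, this gives

$$K=\tau\ell-2\pi s>0,\qquad KS'\ge L^2\ge\max(\ell^2,4\pi S).\tag{3.5}$$

In particular $(s\ell)'=\tau S'\ge\ell$, so $\ell$ is nondecreasing. Integrating by parts,

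$$A\ge\int_0^1\frac{(s\ell)'}{\tau}\,ds\ge\ell(1)\Big(\frac1{\tau(1)}-\int_0^1s\Big(\frac1\tau\Big)'ds\Big)=\ell(1)\,t_0 .$$

By (3.2) and (3.3) we conclude that

$$\ell\le5\pi R,\qquad P\le CR.\tag{3.6}$$

Finally, (3.2) gives $|\{v>M\}|\le R^{-11}$. Let $B$ be the set of levels $s$ at which $\int_{\Gamma_s\cap\{v>M\}}q^{-1}>1$. By coarea and Cauchy–Schwarz,

$$|B|\le R^{-11},\qquad\operatorname{length}\big(\Gamma_s\cap\{v>M\}\big)\le\sqrt K\quad\text{for }s\notin B.\tag{3.7}$$

The next lemma bounds the enclosed area from below when $\dot\theta$ is nearly constant.

**Lemma 3.2.** *Let $r>0$, $b\ge0$ and $z:=s^{-1}\min(v-b,M)$ on $\Gamma_s$. Then*

$$r\ell-\pi r^2-S\le\frac1{4\pi}(I_1+I_2+I_3)^2+I_4,$$

*where*

$$I_1:=\int|\cos\psi-r\dot\theta|,\qquad I_2:=\int|z\dot\theta|,\qquad I_3:=\int_{\Gamma_s\cap\{v>M\}}|\sin\psi|,$$

$$I_4:=\int\Big(|z|\,|\cos\psi-r\dot\theta|+\tfrac12z^2|\dot\theta|\Big).$$

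*Proof.* Consider the closed Lipschitz curves $Z:=x-(r+z)e$, $x\in\Gamma_s$. Since $\dot x\cdot e=\dot v/s$ and $\dot x\cdot e^\perp=\cos\psi$, we have a.e.

$$\dot Z=\big(\cos\psi-(r+z)\dot\theta\big)e^\perp+\mathbf 1_{\{v>b+M\}}(\dot x\cdot e)\,e .$$

Their total length is thus at most $I_1+I_2+I_3$. An integration by parts gives their total signed area:

$$\begin{aligned}\frac12\int Z\times\dot Z&=S-\int(r+z)\cos\psi+\frac12\int(r+z)^2\dot\theta\\&=S-r\ell+\pi r^2-\int z(\cos\psi-r\dot\theta)+\frac12\int z^2\dot\theta .\end{aligned}$$

The lemma follows by applying 5.2 a) to each component. □

**Proof of Proposition 3.1.** Step 1 proves the lower bound on $a$ and assertion i). Steps 2 to 5 prove assertion ii).

**Step 1.** *(A first bound on the enclosed area.)* By (3.7) and Chebyshev's inequality, there is a regular level $s\in(1-\frac1{R\omega},1)\setminus B$ with $S'(s)\le3R\omega A\le R^2\omega^2$. At this level $\tau\le2/R$, so (3.4)–(3.6) give

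$$K\le C,\qquad L\le CR\omega,\qquad\int|\dot\theta|\le C\omega .$$

Apply Lemma 3.2 with $b=0$ and $r=c:=s/\tau$. Note that $R(1-3/\omega)\le c\le R$. By (3.4), $\cos\psi-c\dot\theta=q/\tau>0$, so

$$I_1=y:=\ell-2\pi c,\qquad0<y\le(3\pi+o(1))R .$$

As $|z|\le\omega$, we have $I_2+I_3\le C\omega^2$ and $I_4\le CR\omega$. Hence

$$\pi c^2+cy-\frac{y^2}{4\pi}\le S+CR\omega^2 .$$

Since $y/4\pi\le\frac45c$ and $S\le\pi a^2+A$, we obtain

$$\pi c^2+\tfrac15cy\le\pi a^2+CR\omega^2.$$

This proves $a\ge R(1-C/\omega)$.

If $a<R+R/\omega$, it also gives $y\le CR/\omega$. Thus $\ell\le2\pi r_1$ on $(0,s]$, with $r_1:=R(1+C/\omega)$. By (3.5),

$$A\ge\frac{2\pi a^2}{r_1}\int_0^{1-1/(R\omega)}\frac{d\sigma}{\tau(\sigma)-\sigma/r_1}.$$

The denominator is at most $C/(R\omega)+(2+1/R)(1-\sigma)$. Therefore $A\ge(1-o(1))\pi R\log(R\omega)$, which is i).

**Step 2.** *(Comparison with the radial solution.)* From now on $a\ge R+R/\omega$, and $\varrho,\bar q$ are given by (2.4). On $[0,1]$ we have $\varrho\ge a$ and $\tau\ge1/R$. Hence

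$$\frac{\tau}{2\omega}\le\bar q\le\tau,\qquad0\le V(s):=\int_0^s\frac{\sigma\,d\sigma}{\bar q(\sigma)}\le\omega^2.\tag{3.8}$$

We measure the departure from the radial case by

$$f:=\Big|e-\frac q{\bar q}\,n\Big|,\qquad G:=\int\frac{f^2}q,\qquad Y:=S-\pi\varrho^2,\qquad N:=\ell-2\pi\varrho,$$

$$X:=|\{p\ge1\}|,\qquad\Theta:=\int_0^1G\,ds+\max_{[0,1]}|Y|+X .$$

The number $\Theta$ is finite because $v\in W^{2,4}(O)$. We have $Y(0)=0$, and our goal is $Y(1)+X\ge0$.

Note that

$$f^2=\Big(\cos\psi-\frac q{\bar q}\Big)^2+\sin^2\psi=\Big(1-\frac q{\bar q}\Big)^2+2\frac q{\bar q}(1-\cos\psi).$$

In particular,

$$\frac q{\bar q}\le1+f,\qquad\int\sin^2\psi\le2(L-\ell)\le\bar q\,G.\tag{3.9}$$

Expanding $f^2$ and using (3.3) and (3.5), we obtain the identity

$$Y'=G+\frac{2\bar q-\tau}{\bar q^2}\,N.\tag{3.10}$$

By (2.4), $(2\pi s\varrho)'=\tau(\pi\varrho^2)'$. Hence $sN=\int_0^s\tau\,dY=\tau Y+2\int_0^s\sigma Y\,d\sigma$. We record this bound and an elementary one:

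$$|N|\le C\Theta\quad\text{on }[\tfrac12,1],\qquad\sqrt{4\pi S}\ge2\pi\varrho-\frac{2\Theta}R\quad\text{on }[0,1].\tag{3.11}$$

Let $J:=\{s\in(0,1):2\bar q<\tau\}$. Outside $J$, the coefficient of $N$ in (3.10) lies between $0$ and $1/\tau$, and it is at most $1/\bar q$. By (3.5), (3.9) and (3.11),

$$N=(L-2\pi\varrho)-(L-\ell)\ge-\frac{2\Theta}R-\frac{\bar q\,G}2 .$$

Therefore

$$Y'\ge\frac G2-\frac{2\Theta}{R\tau}\qquad\text{a.e. outside }J.\tag{3.12}$$

On $J$ that coefficient is negative, so we need an upper bound for $N$.

**Step 3.** *(A Poincaré inequality.)* Define on $O$

$$\zeta:=\min\big\{v-V(\min(p,1)),\,M\big\}.$$

Then $\zeta\in H^1(O)$, $|\zeta|\le\omega^2$, and $\zeta=0$ on $\{v=0\}$. We claim that

$$\int_O\zeta^2\le CR\omega^4\Theta.\tag{3.13}$$

By (3.3) and (3.11),

$$\ell(1)-C\Theta\le\sqrt{4\pi S(1)}\le\sqrt{4\pi|O|}\le P\le\ell(1)+X/R .$$

So the deficit $D:=P-\sqrt{4\pi|O|}$ satisfies $D\le C\Theta$, and also $D\le CR$ by (3.6). In addition,

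$$\int_{\{p\ge1\}}p^2=k^2X+\ell(1)-P\le C\Theta .$$

On $\{0<p<1\}$ we have $|\nabla\zeta|\le pf\le f$. On the rest of $O$ we have $|\nabla\zeta|\le p$ a.e. The coarea formula then gives $\int_O|\nabla\zeta|^2\le C\Theta$.

Since $A\le|O|/4$, Lemma 5.1 applies and yields $\int_O\zeta^2\le C(A\Theta+\omega^4D^2)$. This proves (3.13).

**Step 4.** *(The layer $J$.)* On $J$ we have $s<\tau\varrho<2s$. Together with (3.6) and (3.8), this implies

$$1-\frac1R<s<1,\qquad\bar q\le\frac1R,\qquad K\le C,\qquad0<\mu:=\frac{\tau-2\bar q}{\varrho\bar q^2}\le4\omega^2.$$

Also $\mu\varrho\le4R\omega^2$. Identity (3.10) reads $Y'=G-\mu\varrho N$, so by (3.11),

$$Y'\ge G-CR\omega^2\Theta\qquad\text{a.e. on }J\cap B.\tag{3.14}$$

For $s\in J\setminus B$, apply Lemma 3.2 with $r=\varrho$ and $b=V(s)$, so that $z=\zeta/s$. Its left hand side equals $\varrho N-Y$. Thus

$$Y'\ge G-\frac{11}{10}\cdot\frac{\mu I_1^2}{4\pi}-C\omega^2\big(\Theta+I_2^2+I_3^2+I_4\big).\tag{3.15}$$

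By (3.4),

$$|\cos\psi-\varrho\dot\theta|=\frac\varrho s\,|q-\bar q\cos\psi|\le\frac{\varrho\bar q}s\,f\le f,\qquad\text{so}\qquad|\dot\theta|\le\frac{1+f}R.\tag{3.16}$$

Put $\chi:=\tau\varrho/s\in(1,2)$. We have $(\int f)^2\le KG$, and $\ell\le5\pi\varrho$ gives $K\le\pi s(5\chi-2)$. It follows that

$$\frac{\mu I_1^2}{4\pi}\le\frac{(2s-\tau\varrho)K}{4\pi s^2}\,G\le\frac{(2-\chi)(5\chi-2)}4\,G\le\frac45\,G.\tag{3.17}$$

It remains to show that the other terms are small. Let $E(s):=\int\zeta^2/q$. From (3.16) and Cauchy–Schwarz, and from (3.7) and (3.9), we get respectively

$$I_2^2\le\frac{CK}{R^2}\int\frac{\zeta^2(1+f)^2}q\le\frac C{R^2}\big(E+\omega^4G\big),\qquad I_3^2\le\sqrt K\,\bar q\,G\le\frac CR\,G .$$

By (3.9) we have $1\le(1+f)/(Rq)$. Inserting this factor in $I_4$,

$$I_4\le2\int|\zeta|f+\frac2R\int\zeta^2(1+f)\le\frac CR\big(\sqrt{EG}+\omega^2G\big)+\frac C{R^2}\big(E+\omega^4G\big).$$

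Now $\int_JE\,ds\le CR\omega^4\Theta$ by (3.13), while $\int_JG\,ds\le\Theta$ and $|J|\le1/R$. Therefore

$$\omega^2\int_{J\setminus B}\big(\Theta+I_2^2+I_3^2+I_4\big)\,ds\le CR^{-1/2}\omega^4\Theta=CR^{-1/10}\Theta.\tag{3.18}$$

**Step 5.** *(Conclusion.)* We integrate (3.12), (3.14) and (3.15), using (2.2), (3.7), (3.17) and (3.18). With $\delta:=CR^{-1/10}$, we obtain

$$Y(s_2)-Y(s_1)\ge\frac1{10}\int_{s_1}^{s_2}G\,ds-\delta\Theta\qquad\text{for }0\le s_1\le s_2\le1 .$$

As $Y(0)=0$, this gives

$$\int_0^1G\,ds\le10\big(Y(1)+\delta\Theta\big),\qquad\max|Y|\le Y(1)+2\delta\Theta .$$

Hence $(1-12\delta)\Theta\le11\big(Y(1)+X\big)$. For large $R$ we conclude that

$$|O|-\pi r_+(a)^2=Y(1)+X\ge0 .\qquad\square$$

## 4. The strong coupling case

We can now state the main result.

**Theorem 4.1.** *There is a constant $m_0$ with the following property. Let $\mathsf A,\beta>0$ satisfy $m:=\beta^2\mathsf A\ge m_0$. Then $\lambda(\cdot,\beta)$ attains its maximum among bounded open planar sets of class $C^2$ and area $\mathsf A$, and every maximizer is a concentric annulus. As $m\to\infty$,*

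$$\max_{|\Omega|=\mathsf A}\lambda(\Omega,\beta)=-\beta^2-(1+o(1))\frac{2\pi\log m}{\mathsf A}.$$

*The radii of the maximizers are $(1+o(1))\dfrac{\beta\mathsf A}{2\pi\log m}$, and their width is $(1+o(1))\dfrac{\log m}\beta$.*

**Remark 4.2.** The optimality of annuli is exact for each $m\ge m_0$. Only the description of their size is asymptotic. For comparison, the disk reaches $-\beta^2-(1+o(1))\beta\sqrt{\pi/\mathsf A}$, so its second term is linear in $\beta$ while the optimal one is logarithmic. We do not prove that the optimal radius is unique.

The theorem follows from the corresponding statement at fixed energy.

**Proposition 4.3.** *For large $R$, every domain $\Omega$ with $\lambda(\Omega)\ge-k^2$ and $|\Omega|\le m(k)$ is a translate of some $\mathcal C_b$. In particular, $\lambda(\Omega)=-k^2$ and $|\Omega|=m(k)$.*

*Proof.* **Step 1.** *(Excluding a small collar radius.)* Take $v$, $\varepsilon$ and $A$ from Proposition 2.2, and let $\pi a^2=|O|-A$. Define $\tilde R$ by $k^2+\varepsilon=1+1/\tilde R$, so that $0\le R-\tilde R\le4R^{-15}$.

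By (2.6), (2.7) and Lemma 2.1, the assumptions (3.1) and (3.2) hold with $\tilde R$ in place of $R$. Proposition 3.1 gives $a\ge(1-o(1))R$. Hence

$$h\ge\pi a^2-|\Omega|\ge(1-o(1))\pi R^2,$$

and (2.5) yields $\alpha(h)\ge(1-o(1))\pi R\log R$.

In case i) of Proposition 3.1, inequality (2.7) would give

$$|\Omega|\ge\big(\tfrac{21}{10}-o(1)\big)\pi R\log R>m(k),$$

which is false. So case ii) holds. In particular $a\ge R+1$ and $|O|\ge\pi\tilde\varrho(1)^2$, where $\tilde\varrho$ solves (2.4) with $k^2+\varepsilon$ in place of $k^2$.

**Step 2.** *(Removing $\varepsilon$.)* By comparison of solutions, $\varrho\ge\tilde\varrho\ge R+1$ on $[0,1]$. Both $1/\varrho'$ and $1/\tilde\varrho'$ are at least $1/(2R^2)$. Moreover,

$$\frac1{\tilde\varrho'}-\frac1{\varrho'}=\varepsilon-\frac s{\tilde\varrho}+\frac s\varrho\le\varepsilon .$$

Thus $(\varrho-\tilde\varrho)'\le4R^4\varepsilon$. Since $|O|\le R^3$, it follows that

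$$|O|\ge\pi r_+(a)^2-R^6\varepsilon.\tag{4.1}$$

Define $b$ by $\pi r_-(b)^2=h$, so that $h+\alpha(h)=\pi b^2$. As $|\Omega|=\pi a^2+A-h$, inequality (2.7) is equivalent to

$$\pi(a^2-b^2)\ge\tfrac14\varepsilon R^{20}.\tag{4.2}$$

Lemma 2.1 then gives $r_-(a)/a\ge r_-(b)/b\ge1/2$, whence

$$\pi r_-(a)^2-h\ge\frac\pi4(a^2-b^2).$$

Combining this with (4.1), we get

$$|\mathcal C_a|\ge m(k)\ge|\Omega|=|O|-h\ge|\mathcal C_a|-R^6\varepsilon+\frac\pi4(a^2-b^2).$$

In view of (4.2), this forces $\varepsilon=0$ and $a=b$. So equality holds in (2.7), and Proposition 2.2 identifies $\Omega$. □

**Proof of Theorem 4.1.** After scaling, we may take $\beta=1$ and area $m$. By Lemma 2.1, $m(k)$ is continuous and tends to infinity with $R$. Hence every sufficiently large $m$ equals $m(k)$ for some $R$ to which Proposition 4.3 applies. There is then an annulus $\mathcal C_a$ of area $m$ with $\lambda(\mathcal C_a)=-k^2$.

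Let $\Omega$ be a bounded open set of class $C^2$ with area $m$ and $\lambda(\Omega)\ge-k^2$. Each of its components satisfies the hypotheses of Proposition 4.3, so each is an annulus of area $m$ with eigenvalue $-k^2$. There is therefore only one component. This shows that the maximum equals $-k^2$ and is attained only by annuli.

Finally, $m=(2+o(1))\pi R\log R$ gives $R=(1+o(1))\,m/(2\pi\log m)$. The asymptotic formulas follow from $k^2=1+1/R$ and Lemma 2.1 ii) by undoing the scaling. □

## 5. Appendix

**5.1. An elementary result.**

**Lemma 5.1.** *Let $O$ be a domain of perimeter $P$, and let $D:=P-\sqrt{4\pi|O|}$. If $\zeta\in H^1(O)\cap L^\infty(O)$ vanishes outside a set of measure $A\le|O|/4$, then*

$$\sqrt\pi\,\|\zeta\|_{L^2}\le2\sqrt A\,\|\nabla\zeta\|_{L^2}+D\,\|\zeta\|_{L^\infty}.$$

*Proof.* For $t>0$, let $E_t:=\{|\zeta|>t\}$, and let $P_t$ be its perimeter relative to $O$. The perimeters of $E_t$ and $O\setminus E_t$ add up to $P+2P_t$. Applying the isoperimetric inequality to both sets gives

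$$\sqrt{4\pi|E_t|}\le2P_t+D+\sqrt{4\pi}\Big(\sqrt{|O|}-\sqrt{|O|-|E_t|}\Big).$$

The last bracket is at most $|E_t|/\sqrt{|O|}\le\frac12\sqrt{|E_t|}$. Hence $\sqrt{\pi|E_t|}\le2P_t+D$.

Now integrate over $0<t<\|\zeta\|_{L^\infty}$. Minkowski's inequality gives $\|\zeta\|_{L^2}\le\int\sqrt{|E_t|}\,dt$. The coarea formula gives $\int P_t\,dt=\int_O|\nabla\zeta|\le\sqrt A\,\|\nabla\zeta\|_{L^2}$. □

**5.2. Classical tools.** Besides the isoperimetric inequality for sets of finite perimeter, we have used the following results.

a) (Hurwitz [10]) A closed Lipschitz plane curve $Z$ of length $L$, not necessarily simple, satisfies $\big|\frac12\oint Z\times dZ\big|\le L^2/4\pi$.

b) (Sz.-Nagy [13]) If $H$ is bounded by a $C^2$ Jordan curve of length $L$, then $|\{0<\operatorname{dist}(\cdot,H)<t\}|\le Lt+\pi t^2$ for every $t>0$.

c) ([8, Section 2.4.2]) Let $O$ be a domain and $2\le\nu<\infty$. If $w\in H^1(O)$ is a weak solution of $-\Delta w+w=F$, $\partial_nw=\varphi$, with $F\in L^\nu(O)$ and $\varphi\in W^{1-1/\nu,\nu}(\partial O)$, then $w\in W^{2,\nu}(O)$.
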